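\documentclass{article}
\usepackage{amssymb,amsmath,amsthm,stmaryrd}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Art}{Art}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\rec}{rec}
\DeclareMathOperator{\diag}{diag}

\newcommand{\cE}{{\mathcal E}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\fra}{{\mathfrak a}}
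\newcommand{\frm}{{\mathfrak m}}
\newcommand{\frp}{{\mathfrak p}}
\newcommand{\frq}{{\mathfrak q}}
\newcommand{\bbA}{{\mathbb A}}
\newcommand{\bbC}{{\mathbb C}}
\newcommand{\bbQ}{{\mathbb Q}}
\newcommand{\bbT}{{\mathbb T}}
\newcommand{\bbZ}{{\mathbb Z}}
\newcommand{\wv}{{\widetilde{v}}}
\newcommand{\barQl}{{\overline{\bbQ}_l}}
\newcommand{\rhobar}{{\overline{\rho}}}
\newcommand{\Vbar}{{\overline{V}}}
\newcommand{\Rloc}{R^{\mathrm{loc}}}
\newcommand{\SIw}{S_{\mathrm{Iw}}}

\title{Automorphy lifting for residually reducible $l$-adic Galois representations, by patching at the closed point}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a simpler proof of the automorphy lifting theorem of Allen, Newton and Thorne for ordinary, residually reducible Galois representations of unitary type. We patch once, at the maximal ideal, and use Grothendieck's connectedness theorem to find the irreducible components of the patched ring. Several hypotheses of the original theorem turn out to be unnecessary.
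\end{abstract}

\tableofcontents

\section{Introduction}

The purpose of this paper is to give a simpler proof of the main theorem of \cite{ANT20}. That theorem concerns an ordinary, conjugate self-dual $l$-adic representation $\rho$ of the Galois group of a CM field. It deduces the automorphy of $\rho$ from the automorphy of its reduction, which may have any number of irreducible constituents. We obtain it in the following form. (The terminology is explained in \S\ref{subsec_notation}.)

\begin{theorem}\label{thm_main}
Let $F$ be an imaginary CM field, $n \geq 2$ an integer and $l$ an odd prime. Let $\rho : G_F \to \GL_n(\barQl)$ be continuous and semisimple, and assume the following.
\begin{enumerate}
\item $\rho^c \cong \rho^\vee \epsilon^{1-n}$.
\item $\rho$ is unramified almost everywhere.
\item $\rho$ is ordinary of some weight.
\item $\rhobar^{\mathrm{ss}} \cong \rhobar_1 \oplus \dots \oplus \rhobar_d$, where the $\rhobar_i$ are absolutely irreducible and pairwise non-isomorphic, and $\rhobar_i^c \cong \rhobar_i^\vee \epsilon^{1-n}$.
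\item For some finite place $\wv_0 \nmid l$ of $F$ and some unramified character $\psi$ of $G_{F_{\wv_0}}$, we have $\rho|_{G_{F_{\wv_0}}}^{\mathrm{ss}} \cong \bigoplus_{i=1}^n \psi \epsilon^{n-i}$.
\item For some $\iota : \barQl \cong \bbC$, there is an $\iota$-ordinary RACSDC representation $\pi$ of $\GL_n(\bbA_F)$ such that $\overline{r_\iota(\pi)}^{\mathrm{ss}} \cong \rhobar^{\mathrm{ss}}$ and $\pi_{\wv_0}$ is an unramified twist of the Steinberg representation.
\item $F(\zeta_l) \not\subset \overline{F}^{\ker \ad \rhobar^{\mathrm{ss}}}$, and the $\rhobar_i|_{G_{F(\zeta_l)}}$ are absolutely irreducible and pairwise non-isomorphic.
\end{enumerate}
Then $\rho \cong r_\iota(\Pi)$ for an $\iota$-ordinary RACSDC representation $\Pi$ of $\GL_n(\bbA_F)$.
\end{theorem}

This contains \cite[Theorem 1.1]{ANT20}, which assumes in addition that $l > 3$, that $l \nmid n$, that $F \not\subset F^+(\zeta_l)$, that $\rhobar^{\mathrm{ss}}$ is primitive, and that its image has no quotient of order $l$.

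The proof in \cite{ANT20} builds on Thorne's treatment \cite{Tho15} of the case $d = 2$, and follows the strategy of Skinner and Wiles \cite{SW99}. One first proves an $R = \bbT$ theorem after localising at a well-chosen prime of dimension $1$ and characteristic $l$. This is the technical core of \cite{Tho15}, and it is imported into \cite{ANT20}. One then carries automorphy from component to component through such primes, making a soluble base change at each step. To find enough primes one needs many Steinberg places, and a lower bound for the $l$-adic rank of the group generated by their Frobenius elements.

Our first simplification is to dispense with the localised $R = \bbT$ theorem. We perform the usual Taylor--Wiles patching at the maximal ideal. When $\rhobar$ is reducible, Taylor--Wiles places need not kill the residual dual Selmer group, so the patched ring $R_\infty$ need not be a power series ring over the ring $\Rloc$ of local liftings. However, we can choose them so that $\Rloc \to R_\infty$ satisfies the Jacobian criterion for smoothness at all points of the automorphic locus outside codimension $2$. By Grothendieck's connectedness theorem, this is enough to show that each component of the local deformation space has irreducible preimage (Proposition \ref{prop_irreducible}). Taylor's argument for avoiding Ihara's lemma \cite{Tay08} then applies. We never compare deformations with pseudodeformations at a non-maximal prime, or complete a local lifting ring at such a prime, and the base field stays fixed throughout the argument.

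The second simplification comes from needing only codimension $2$. Two Steinberg places, exchanged by an involution, now suffice, and the rank estimate reduces to the independence of two eigenvectors with different eigenvalues. The same computation excludes reducible and induced deformations together (Proposition \ref{prop_dense}), which is why primitivity is not needed. Determinants, generalized matrix algebras and reducibility ideals do not appear.

Several ideas are borrowed. The use of connectedness goes back to \cite{SW99}. Dotto and Thorne \cite{DT26} recently applied it, in rank $2$, to a patched ring whose dual Selmer group has not been killed; they then patch a second time at primes of dimension $1$. The relation between determinants imposed by a Steinberg place comes from \cite{Tho15, ANT20}. The observation that the bad locus need only be bounded on quotients already known to be finite over the weight algebra is due to \cite{ANT20}. So is the statement of Lemma \ref{lem_traces}, for which we give a short direct proof. Our Taylor--Wiles places are those of \cite{Tho12}.

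No result of \cite{ANT20}, and no automorphy lifting theorem, is used. Apart from Grothendieck's theorem and textbook material, we quote only the kind of input that is already needed for residually irreducible representations: obstruction theory and duality, the components of local lifting rings (\S\ref{subsec_local}), and Hida theory, base change and Galois representations for definite unitary groups (\S\ref{subsec_hida}).

The paper is organised as follows. The commutative algebra is in \S\ref{sec_connectedness}. In \S\ref{sec_deformations} we study deformation rings, choose the Taylor--Wiles elements, and bound the locus where they fail to kill the dual Selmer group. In \S\ref{sec_automorphic} we introduce the modules of automorphic forms. We patch in \S\ref{sec_patching}, and deduce Theorem \ref{thm_main} by base change in \S\ref{sec_end}.

\subsection{Notation}\label{subsec_notation}

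Our conventions are those of \cite{Tho15}. Thus $\epsilon$ is the $l$-adic cyclotomic character, Frobenius elements are geometric and correspond to uniformizers under the Artin map $\Art$, and $\rec^T(\pi) = \rec(\pi \otimes |\det|^{(1-n)/2})$ is the Tate normalisation of the local Langlands correspondence. If $F$ is a CM field then $F^+$ is its maximal totally real subfield, and $c \in G_{F^+}$ is a fixed complex conjugation. We write $\Delta(l)$ for the maximal pro-$l$ quotient of an abelian profinite group $\Delta$. The Pontryagin dual of a module $J$ is $J^\vee$. We work with a finite extension $K/\bbQ_l$, always taken large enough, with ring of integers $\cO$, uniformizer $\lambda$ and residue field $k$.

RACSDC stands for regular algebraic, conjugate self-dual and cuspidal. To such a representation $\pi$ of $\GL_n(\bbA_F)$ is attached a semisimple representation $r_\iota(\pi)$ of $G_F$, compatible with $\rec^T$ at the places prime to $l$ \cite[Theorem 2.2]{Tho15}. In particular, $r_\iota(\pi)$ is irreducible if $\pi$ is Steinberg, up to twist, at one such place. For the notion of $\iota$-ordinary representation, see \cite[\S 5]{Ger19}.

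Let $\mu = (\mu_{\tau,1} \geq \dots \geq \mu_{\tau,n})_{\tau : F \to \barQl}$ be a tuple of integers. A representation of $G_F$ is ordinary of weight $\mu$ if, for each $v | l$, it has a full $G_{F_v}$-stable flag such that $\Art(x)$ acts on the $i$th graded piece by
\begin{equation}\label{eqn_weight}
\prod_{\tau : F_v \to \barQl} \tau(x)^{-(\mu_{\tau, n-i+1} + i - 1)}
\end{equation}
for all $x \in \cO_{F_v}^\times$ close enough to $1$.

\section{Connectedness}\label{sec_connectedness}

We use Grothendieck's theorem in the following form; see \cite[Exp.~XIII, Th\'eor\`eme 2.1]{SGA2} or \cite[\S 19.2]{BS13}.

\begin{theorem}\label{thm_grothendieck}
Let $A$ be a complete Noetherian local domain and let $f_1, \dots, f_r \in \frm_A$. If $\Spec A/(f_1, \dots, f_r)$ is the union of two proper closed subsets, then their intersection has dimension at least $\dim A - r - 1$.
\end{theorem}

\begin{proposition}\label{prop_irreducible}
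Let $A$ be a complete Noetherian local domain, and let
\[ B = A\llbracket x_1, \dots, x_g \rrbracket/(f_1, \dots, f_r), \qquad D = \dim A + g - r, \]
where the $f_i$ are non-units. Let $Z \subset \Spec B$ be the closed set on which the matrix $(\partial f_i/\partial x_j)$ has rank less than $r$.
\begin{enumerate}
\item The morphism $\Spec B - Z \to \Spec A$ is flat, with regular fibres.
\item Let $C \subset \Spec B$ be closed and irreducible, with $\dim C \geq D$ and $\dim (C \cap Z) \leq D - 2$. Then $C = \Spec B$ and $\dim C = D$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\frq$ be a prime of $A\llbracket x \rrbracket$ lying in $\Spec B - Z$, and let $\frp = \frq \cap A$. As $A$ is excellent, $A \to A\llbracket x \rrbracket$ is flat with regular fibres. The derivations $\partial/\partial x_j$ act on the regular local ring $A\llbracket x \rrbracket_\frq/(\frp)$, and the rank condition shows that the $f_i$ are linearly independent in its cotangent space. They are therefore part of a regular system of parameters. By \cite[Corollary to Theorem 22.5]{Mat89}, they form a regular sequence in $A\llbracket x \rrbracket_\frq$, and $B_\frq$ is flat over $A$. This proves (1). It also shows that $\frq$ has height at least $r$, so that $\dim B/\frq \leq D$. Hence the set $C$ in (2) is an irreducible component of dimension $D$.

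The normalisation $A'$ of $A$ is finite over $A$, and is again a complete local domain. Let $B' = B \otimes_A A' = A'\llbracket x \rrbracket/(f_1, \dots, f_r)$. The map $\Spec B' \to \Spec B$ is finite and surjective, so some component $C'$ of $\Spec B'$ maps onto $C$. By (1) for $A'$ and \cite[Theorem 23.9]{Mat89}, $B'$ is normal at every prime not lying over $Z$. So $C'$ can meet the other components only over $C \cap Z$, that is, in dimension at most $D - 2$. Theorem \ref{thm_grothendieck}, applied to $A'\llbracket x \rrbracket$, shows that there are no other components. Thus $C = \Spec B$.
\end{proof}

\section{Deformations}\label{sec_deformations}

Let $l$ be an odd prime, let $n \geq 2$, and let $L$ be an imaginary CM field. A \emph{polarized representation} over an $\cO$-algebra $A$ is a free $A$-module $V$ of rank $n$, with a continuous action of $G_L$ and a perfect symmetric pairing such that
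\[ \langle \gamma x, \gamma^c y \rangle = \epsilon^{1-n}(\gamma) \langle x, y \rangle \qquad (\gamma \in G_L). \]
After a choice of basis, this is the same as a homomorphism $G_{L^+} \to \cG_n(A)$ of multiplier $\epsilon^{1-n}\delta_{L/L^+}^n$, in the language of \cite[\S 2.1]{CHT08}. The action of $G_L$ on $\ad V = \End(V)$ extends to $G_{L^+}$, with $c$ acting by $x \mapsto -x^*$, where $x^*$ is the adjoint. The invariants of any complex conjugation have rank $n(n-1)/2$.

Until the end of \S\ref{sec_patching} we fix a polarized representation $\Vbar$ over $k$, whose underlying representation $\rhobar$ satisfies hypotheses (4) and (7) of Theorem \ref{thm_main} with $L$ in place of $F$.

\begin{lemma}\label{lem_lattice}
\begin{enumerate}
\item $\Vbar$ is the orthogonal direct sum of its constituents $\Vbar_1, \dots, \Vbar_d$. It has no non-zero isotropic $G_L$-stable subspace, even after extension of scalars. Its automorphism group is $\Gamma = \{\pm 1\}^d$.
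\item Let $\rho : G_L \to \GL_n(\barQl)$ be continuous and semisimple, with $\rho^c \cong \rho^\vee\epsilon^{1-n}$ and with semisimplified reduction $\rhobar$. After enlarging $K$, it comes from a polarized representation over $\cO$ lifting $\Vbar$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $W \subset \Vbar$ is a simple submodule then $\Vbar/W^\perp \cong W^{c\vee}\epsilon^{1-n} \cong W$. Since $W$ occurs only once, $\Vbar = W \oplus W^\perp$, and (1) follows. The same argument decomposes any representation with distinct conjugate self-dual constituents and a perfect symmetric or alternating pairing. By Schur's lemma, the pairing on each constituent is unique up to a scalar.

Each irreducible summand of $\rho$ is determined by its residual constituents, so is conjugate self-dual. It thus carries a symmetric or alternating pairing. After enlarging $K$, it has a self-dual stable lattice \cite[Lemma 2.1.5]{CHT08}. On reducing this lattice we see that the pairing is symmetric, since those on the $\Vbar_i$ are. The sum of these lattices lifts $\Vbar$, after a quadratic extension of $k$ if necessary.
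\end{proof}

Let $L'/L$ be the extension cut out by $\ad \rhobar$. It is Galois over $L^+$. We fix a finite set
\[ S = S_l \sqcup S(B) \sqcup \SIw \sqcup \{ v_a \} \]
of finite places of $L^+$ that split in $L$, where $S_l$ consists of all the $l$-adic places. We choose a place $\wv$ of $L$ above each $v \in S$, and assume the following.
\begin{itemize}
\item[(A1)] $L/L^+$ is unramified at all finite places, and $\rhobar$ is unramified outside $S$. If $v \in S - \{v_a\}$ then $\rhobar|_{G_{L_\wv}}$ is trivial.
\item[(A2)] If $v \in S_l$ then $[L_\wv : \bbQ_l] > n(n+1)/2 + 1$. If $v \in S(B) \cup \SIw$ then $q_v - 1$ is divisible by a power of $l$ greater than $n$.
\item[(A3)] The place $v_a$ is absolutely unramified, of odd residue characteristic, and $q_{v_a} \not\equiv 1 \bmod l$. At $\wv_a$ the representation $\rhobar$ is unramified and scalar.
\item[(A4)] $S(B)$ has two elements. There is an involution $\tau$ of $L'$, commuting with $\Gal(L'/L^+)$, which exchanges them and fixes some $l$-adic place of $L'$.
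\end{itemize}
Note that every place of $S$ splits completely in $L'$.

Let $H = \prod_{v \in S_l} \cO_{L_\wv}^\times(l)^n$, and let $\Lambda$ be the quotient of $\cO\llbracket H \rrbracket$ by a minimal prime. As $K$ is large, $\Lambda$ is a power series ring over $\cO$ in $n[L^+:\bbQ]$ variables. We write $\Psi : H \to \Lambda^\times$ for the tautological character, and $\psi_{v,i} : \cO_{L_\wv}^\times \to \Lambda^\times$ for its components. A continuous $\cO$-algebra homomorphism $\kappa : \Lambda \to \barQl$ is \emph{arithmetic} if, for some $\mu$, each $\kappa \circ \psi_{v,i}$ is given near $1$ by (\ref{eqn_weight}). Arithmetic points are Zariski dense in $\Spec \Lambda$.

\subsection{Local conditions}\label{subsec_local}

Let $\Rloc$ be the completed tensor product over $\cO$ of $\Lambda$ and the unrestricted lifting rings of the $\rhobar|_{G_{L_\wv}}$, $v \in S$. For $v \in \SIw$, choose distinct characters $\chi_{v,1}, \dots, \chi_{v,n} : k(v)^\times(l) \to \cO^\times$. We define quotients $\Rloc_* = \Rloc/I_*$, for $* \in \{1, \chi\}$, by the following standard conditions.
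\begin{itemize}
\item At $v \in S_l$ we use the ordinary lifting ring of \cite[\S 3.3.2]{Tho15}. Its geometric points are those admitting a full stable flag on whose graded pieces inertia acts by $\psi_{v,1} \circ \Art^{-1}, \dots, \psi_{v,n} \circ \Art^{-1}$. Over a fixed component of weight space it is geometrically irreducible, of dimension $1 + n^2 + [L_\wv:\bbQ_l]n(n+1)/2$ \cite[Proposition 3.14]{Tho15}.
\item At $v \in S(B)$ we use the Steinberg lifting ring. Its spectrum is the closure of the points of characteristic $0$ at which inertia is unipotent and Frobenius has eigenvalues of the form $\alpha, q_v\alpha, \dots, q_v^{n-1}\alpha$. These conditions then hold at all geometric points. It is geometrically irreducible, of dimension $1 + n^2$ (\cite[\S 3]{Tay08}, \cite[Proposition 3.17]{Tho15}).
\item At $v \in \SIw$ we require each element $\sigma$ of inertia to have characteristic polynomial $(X-1)^n$ if $* = 1$, and $\prod_i (X - \chi_{v,i}(\Art^{-1}\sigma)^{-1})$ if $* = \chi$. Both rings are equidimensional of dimension $1 + n^2$. The second is geometrically irreducible. In the first, each generic point of the special fibre lies on a unique component \cite[Proposition 3.16]{Tho12}.
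\item At $v_a$ we impose no condition. By (A3), the lifting ring is a power series ring in $n^2$ variables.
\end{itemize}
The generic points of all these rings have characteristic $0$. Taking the completed tensor product \cite[Lemma 3.3]{BGHT11}, we obtain:

\begin{proposition}\label{prop_local}
We have $\Rloc_1/(\lambda) = \Rloc_\chi/(\lambda)$. Every component of $\Spec \Rloc_*$ has dimension $1 + n^2|S| + [L^+:\bbQ]n(n+1)/2$, with generic point of characteristic $0$. The space $\Spec \Rloc_\chi$ is irreducible, and each generic point of $\Spec \Rloc_1/(\lambda)$ lies on a unique component of $\Spec \Rloc_1$.
\end{proposition}

A \emph{Taylor--Wiles datum} is a finite set $Q$ of places $v \notin S$ of $L^+$, split in $L$ and with $q_v \equiv 1 \bmod l$, together with a place $\wv | v$ and an eigenvalue $\alpha_v$ of $\rhobar(\Frob_\wv)$, of multiplicity less than $n$, for each $v \in Q$. Put $\Delta_v = k(v)^\times(l)$ and $\Delta_Q = \prod_{v \in Q} \Delta_v$.

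At $v \in Q$ we allow the liftings $V' \oplus V''$ in which $V'$ lifts the generalized $\alpha_v$-eigenspace, inertia acts on $V'$ by a scalar character, and $V''$ is unramified. To give such a lifting is to give an arbitrary lift of $\rhobar(\Frob_\wv)$ and a character of $\Delta_v$. So the local lifting ring is a power series ring over $\cO[\Delta_v]$ in $n^2$ variables.

Let $R_Q$ represent the functor of polarized deformations of $\Vbar$, over complete Noetherian local $\Lambda$-algebras with residue field $k$, that are unramified outside $S \cup Q$ and of this form at $Q$. We impose \emph{no condition at $S$}. The ring exists because $\Vbar$ is Schur, by Lemma \ref{lem_lattice}; see \cite[Proposition 2.2.9]{CHT08}. It is a $\Lambda[\Delta_Q]$-algebra, and its quotient by the augmentation ideal is $R = R_\emptyset$. Adding frames at the places of $S$ gives an $\Rloc$-algebra $R_Q^\square$. We fix a basis of the universal deformation over $R$ and lift it to each $R_Q$. This identifies $R_Q^\square$ with a power series ring over $R_Q$ in $n^2|S|$ variables, and makes $R_Q^\square \to R$ a map of $\Rloc$-algebras.

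The group $\Gamma$ acts on the $\Lambda[\Delta_Q]$-algebra $R_Q$, by changing the identification of the reduction with $\Vbar$. We let it act on $R_Q^\square$ through the coefficients. The local conditions do not depend on a choice of basis, so $I_* R_Q^\square$ is generated by a $\Gamma$-stable ideal of $R_Q$. We write $R_{Q,*}$ for the quotient of $R_Q$ by this ideal.

\subsection{Traces}

\begin{lemma}\label{lem_traces}
The ring $P_Q = R_Q^\Gamma$ is topologically generated over $\Lambda$ by the traces of elements of $G_L$ on the universal deformation.
\end{lemma}

\begin{proof}
Let $V$ be the universal deformation, and let $\cE \subset \End(V)$ be the image of $\cO\llbracket G_L \rrbracket$. It is compact, stable under adjoints, and surjects onto $\prod_i \End(\Vbar_i)$. Choose $\overline{u}_i \in \Vbar_i$ with $\langle \overline{u}_i, \overline{u}_i \rangle = 1$, and lift the orthogonal projection onto $k\overline{u}_i$ to a self-adjoint element $t_i \in \cE$. Then $E_i = \lim_j t_i^{l^j} \in \cE$ is a self-adjoint idempotent of rank $1$. Its image contains a unique lift $u_i$ of $\overline{u}_i$ with $\langle u_i, u_i \rangle = 1$, and $E_i = \langle \,\cdot\,, u_i \rangle u_i$. For $x \in \cE$ put $a_{ij}(x) = \langle x u_j, u_i \rangle$. Then
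\begin{equation}\label{eqn_entries}
a_{ij}(x) = a_{ji}(x^*), \qquad a_{ij}(x) a_{jm}(y) = a_{im}(x E_j y), \qquad a_{ii}(x) = \tr(x E_i).
\end{equation}
An element $(g_i) \in \Gamma$ replaces $u_i$ by $g_i u_i$ in this construction, so it multiplies $a_{ij}(x)$ by $g_i g_j$.

By Nakayama's lemma, $V$ has a basis made of vectors $x u_i$ with $x \in \cE$. In this basis the pairing and the Galois action are given by matrices over the closed $\Lambda$-subalgebra generated by the $a_{ij}(x)$. By universality, that subalgebra is $R_Q$. Averaging over $\Gamma$, we see that $P_Q$ is topologically spanned by the invariant monomials in the $a_{ij}(x)$.

Attach to a monomial the graph on $\{1, \dots, d\}$ with an edge $ij$ for each factor $a_{ij}(x)$. The monomial is invariant when every vertex has even degree. The graph is then an edge-disjoint union of cycles, and by (\ref{eqn_entries}) the product along a cycle is the trace of an element of $\cE$. Conversely, all such traces are invariant.
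\end{proof}

\subsection{Galois cohomology}

Let $V$ be the universal deformation over $R$, and write $\ad = \ad V$. For a prime $\frp \subset R$, let $\rho_\frp$ be the specialisation of $V$ to an algebraic closure of $\Frac R/\frp$.

By hypothesis (7), there is $z \in G_L$ with $\rhobar(z)$ scalar and $\epsilon(z) \not\equiv 1 \bmod l$. We replace $z$ by its prime-to-$l$ part, so that it acts on $V$ by a scalar. Then $z - 1$ acts on $\ad(1)$ by a unit of $\cO$. In particular $\ad(1) \otimes_R J$ has no invariants for any $R$-module $J$, and the functor
\[ \cH(J) = H^1(G_{L^+,S}, \ad(1) \otimes_R J) \]
is left exact. Here $J$ is discrete or finitely generated, and cochains are continuous.

A \emph{Taylor--Wiles element} is a pair $(\sigma, \alpha)$, where $\sigma \in G_{L,S}$ satisfies $\epsilon(\sigma) = 1$, and $\alpha$ is an eigenvalue of $\rhobar(\sigma)$ of multiplicity less than $n$. Let $e_{\sigma,\alpha} \in \End(V)$ be the idempotent, polynomial in $\sigma$, that lifts the projection onto the generalized $\alpha$-eigenspace. Then $\phi \mapsto \tr(e_{\sigma,\alpha}\phi(\sigma))$ vanishes on coboundaries, and defines a map $\cH(J) \to J$ that is natural in $J$.

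\begin{proposition}\label{prop_Y}
There are Taylor--Wiles elements $(\sigma_1, \alpha_1), \dots, (\sigma_q, \alpha_q)$ and a finitely generated $R$-module $Y$ with the following properties.
\begin{enumerate}
\item For every finitely generated $R$-module $J$,
\[ \Hom_R(Y, J) = \{ \phi \in \cH(J) \mid \tr(e_{\sigma_i,\alpha_i}\phi(\sigma_i)) = 0 \text{ for } i = 1, \dots, q \}. \]
\item If $\rho_\frp(G_L)$ is Zariski dense in $\GL_n$, then $\frp \notin \Supp Y$.
\end{enumerate}
\end{proposition}

\begin{proof}
Put $Y_0 = \cH(R^\vee)^\vee$. If $J$ has finite length, dualising a presentation of $J^\vee$ gives an exact sequence $0 \to J \to (R^\vee)^a \to (R^\vee)^b$, so $\cH(J) = \Hom_R(Y_0, J)$ by left exactness. Since $\cH(k)$ is finite, $Y_0$ is finitely generated. By passage to the limit, the same formula holds for all finitely generated $J$. Each Taylor--Wiles element therefore determines an element of $Y_0$. The submodule generated by all of these is generated by finitely many of them, and we take $Y$ to be the quotient. This gives (1).

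Suppose that $\rho_\frp$ has dense image and that $\frp \in \Supp Y$. Then $\Hom_R(Y, R/\frp) \neq 0$, so there is a non-zero $\phi \in \cH(R/\frp)$ with $\tr(e_{\sigma,\alpha}\phi(\sigma)) = 0$ for \emph{every} Taylor--Wiles element.

Let $\cN \subset G_{L,S}$ be the subgroup on which $\epsilon$ is trivial and $\rho_\frp$ is scalar. The element $z$ is central in $G_{L,S}/\cN$ and $z - 1$ acts invertibly on the coefficients, so the cohomology of this quotient vanishes. As $l$ is odd, it follows that $\phi(\nu) \neq 0$ for some $\nu \in \cN$. If $(\sigma, \alpha)$ is a Taylor--Wiles element, then so is $(\nu\sigma, \rhobar(\nu)\alpha)$, and it has the same idempotent modulo $\frp$. Since $\phi(\nu\sigma) = \phi(\nu) + \phi(\sigma)$, we get $\tr(e_{\sigma,\alpha}\phi(\nu)) = 0$. We will have a contradiction if the $e_{\sigma,\alpha}$ span $\End(\rho_\frp)$.

Some $\sigma \in G_{L(\zeta_l)}$ has a residual eigenvalue $\alpha$ whose multiplicity $b$ is less than $n$ and prime to $l$. Indeed, if $l | n$, take $\sigma$ with $\tr\rhobar(\sigma) \neq 0$; this exists by hypothesis (7) and the independence of characters. If $l \nmid n$, take $\sigma$ with at least two eigenvalues. This exists because $\rhobar|_{G_{L(\zeta_l)}}$ is semisimple and not scalar, so that its projective image is not an $l$-group. Replacing $\sigma$ by its prime-to-$l$ part, we obtain a Taylor--Wiles element $(\sigma,\alpha)$.

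By density, the span of the $G_L$-conjugates of $e = e_{\sigma,\alpha}$ contains all its $\GL_n$-conjugates. Write $e$ as a diagonal matrix with $e_{11} = 1$ and $e_{22} = 0$. Then $e + E_{12}$ is conjugate to $e$, so the span contains the elementary matrix $E_{12}$ and its conjugates, hence every matrix of trace $0$. As $\tr e = b \neq 0$, the span is everything.
\end{proof}

We fix these elements, and put
\[ \delta = q - [L^+:\bbQ]\, n(n-1)/2. \]
For $v$ in a Taylor--Wiles datum, $e_v \in \End(V)$ denotes the idempotent attached in the same way to $(\Frob_\wv, \alpha_v)$.

\begin{lemma}\label{lem_presentation}
There are integers $g, r$ with $g - r = \delta$ such that the following hold for every Taylor--Wiles datum $Q = \{v_1, \dots, v_q\}$.
\begin{enumerate}
\item $R_Q^\square$ is the quotient of $\Rloc\llbracket x_1, \dots, x_g \rrbracket$ by $r$ elements together with the $q$ elements $(1 + x_i)^{|\Delta_{v_i}|} - 1$.
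\item If $J$ is an $R$-module of finite length killed by each $|\Delta_{v_i}|$, then
\[ |\Der_{\Rloc}(R_Q^\square, J)| = |J|^\delta \cdot \big| \{ \phi \in \cH(J^\vee) \mid \tr(e_v\phi(\Frob_\wv)) = 0 \text{ for all } v \in Q \} \big|. \]
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Frame at all places of $T = S \cup Q$. By obstruction theory \cite[Corollary 2.2.12, Lemma 2.3.4]{CHT08}, the resulting ring is presented over the completed tensor product of $\Rloc$ and the local rings at $Q$ by $h^1$ generators and $h^2$ relations. Here $h^1$ is the dimension of the relative tangent space, and
\[ h^1 - h^2 = -[L^+:\bbQ]\,n(n-1)/2 - \dim H^0(G_{L^+}, \ad\Vbar(1)) = \delta - q. \]
A class that is trivial at $Q$ is unramified there, so $h^1 \leq n^2|T| + \dim H^1(G_{L^+,S}, \ad\Vbar)$, a bound independent of $Q$. The local rings at $Q$ contribute $(n^2+1)q$ generators and the $q$ displayed relations. Removing the frames at $Q$ costs $n^2q$ further relations. Adding generators and relations in pairs, we make $g$ independent of $Q$.

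(2) Put $W = \ad \otimes_R J$. For $v \in Q$, the deformations to $R \oplus J$ that are allowed at $\wv$ form the subgroup $\cL_v \subset H^1(L_\wv, W)$ generated by the unramified classes and by $e_v \otimes H^1(L_\wv, J)$. It has order $|H^0(L_\wv, W)| \cdot |J|$. The trace pairing identifies the Tate dual of $W$ with $\ad(1) \otimes_R J^\vee$, and $\cL_v^\perp$ consists of the unramified classes $\phi$ with $\tr(e_v\phi(\Frob_\wv)) = 0$.

Let $\mathrm{Sel} \subset H^1(G_{L^+, S \cup Q}, W)$ consist of the classes that are trivial at $S$ and lie in $\cL_v$ at $v \in Q$. Its dual Selmer group $\mathrm{Sel}^\perp$ is the group in the statement. A derivation is a framed deformation to $R \oplus J$ whose local liftings at $S$ are constant, so there is an exact sequence
\[ 0 \to H^0(L^+, W) \to \bigoplus_{v \in S} H^0(L_\wv, W) \to \Der_{\Rloc}(R_Q^\square, J) \to \mathrm{Sel} \to 0. \]
The Greenberg--Wiles formula \cite[Theorem 8.7.9]{NSW08} gives
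\[ \frac{|\mathrm{Sel}|}{|\mathrm{Sel}^\perp|} = \frac{|H^0(L^+, W)|}{\prod_{v \in S}|H^0(L_\wv, W)|} \cdot |J|^{q} \cdot |J|^{-[L^+:\bbQ]n(n-1)/2}, \]
where the last two factors come from $Q$ and from the infinite places. The result follows.
\end{proof}

\subsection{Dimension bounds}

\begin{proposition}\label{prop_dense}
Let $\frp$ be a prime of $R_{\emptyset,1}$ or $R_{\emptyset,\chi}$ with $\dim \Lambda/(\frp \cap \Lambda) \geq \dim\Lambda - 1$. Then $\rho_\frp(G_L)$ is Zariski dense in $\GL_n$.
\end{proposition}

\begin{proof}
Let $E$ be the algebraic closure of $\Frac R/\frp$, and let $\mathbf{G} \subset \GL(V_E)$ be the Zariski closure of the image. We regard $\Psi$ as taking values in $E^\times$. The hypothesis is used through the following consequence.
\begin{itemize}
\item[($\dagger$)] There are no $\bbZ_l$-independent $h_1, h_2 \in H$ such that $\Psi(h_1)$ and $\Psi(h_2)$ lie in the image of $\bbZ_l$.
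\end{itemize}
Otherwise $\Lambda/(\frp \cap \Lambda, \lambda)$ would be a quotient of $k\llbracket H/\langle h_1, h_2 \rangle \rrbracket$, which has dimension $\dim\Lambda - 3$.

\medskip\noindent\emph{Step 1: $\mathbf{G}$ contains a maximal torus of $\GL_n$.} Let $v \in S_l$. The image of inertia at $\wv$ is triangular, with diagonal characters $\psi_{v,i}$. A non-trivial relation $\prod_i \psi_{v,i}^{a_i} = 1$, with $a_i \in \bbZ$, would make $\Psi$ trivial on a subgroup of rank $[L_\wv:\bbQ_l] \geq 2$, contrary to ($\dagger$). So the closure of the image of inertia surjects onto the diagonal torus, and has rank $n$.

\medskip\noindent\emph{Step 2: $G_{L'}$ acts irreducibly on $V_E$.} Suppose that $W$ is a stable subspace of dimension $s$, with $0 < s < n$, and put
\[ \theta = (\det W)^n (\det V_E)^{-s}. \]
This is a continuous character of $G_{L'}$, valued in the units of a finite extension of $R/\frp$. At a place above $v \in S(B)$ it is unramified and sends Frobenius to a power of $q_v$. At any other place prime to $l$ it has finite order on inertia.

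For $g \in \Gal(L'/L^+)$ put $\theta^g(\gamma) = \theta(g^{-1}\gamma g)$. By conjugate self-duality, either $\theta^g$ or its inverse is $(\det W')^n(\det V_E)^{-s}$ for some subquotient $W'$ of $V_E|_{G_{L'}}$ of dimension $s$. For each $v \in S_l$ choose a place $w_v | \wv$ of $L'$, so that $L'_{w_v} = L_\wv$. The ordinary condition gives
\[ \theta^g \circ \Art_{w_v} = \prod_{i=1}^n \psi_{v,i}^{a(g,v,i)} \ \text{ on } \cO_{L_\wv}^\times, \qquad a(g,v,i) \in \{ \pm s, \pm(n-s) \}. \]
In particular, none of the exponents is zero. If $u \in (L')^\times$ is a unit outside $S(B)$, define
\[ h(u) = \Big( \prod_g (gu)^{a(g,v,i)} \Big)_{v,i} \in H. \]
Then $\Psi(h(u)) = \prod_{w | l} \theta(\Art_w(u))$. By global reciprocity, some positive power of this element lies in the image of $\bbZ_l$.

Now let $u$ generate a positive power of a prime $\mathfrak{P}$ of $L'$ above $S(B)$, and put $u_\pm = u \cdot (\tau u)^{\pm 1}$. By (A4), there is $v \in S_l$ such that $\tau$ fixes one place above $v$, and hence all of them. Consider
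\[ y_\pm = \prod_g (g u_\pm)^{a(g,v,1)} \in (L')^\times. \]
The primes $g\mathfrak{P}$ and $g\tau\mathfrak{P}$ are all distinct, so $y_+$ and $y_-$ are not roots of unity. Also $\tau y_\pm = y_\pm^{\pm 1}$. Thus $\log y_+$ and $\log y_-$ are non-zero elements of $L'_{w_v}$ on which $\tau$ acts with opposite signs, and they are independent over $\bbQ_l$. Hence $h(u_+)$ and $h(u_-)$ are independent, and suitable powers of them contradict ($\dagger$).

\medskip\noindent\emph{Step 3: $\mathbf{G}^\circ$ acts irreducibly.} By Steps 1 and 2, $V_E$ is a semisimple, multiplicity-free $\mathbf{G}^\circ$-module. Let $p_1, \dots, p_t$ be the projections onto its irreducible summands. They are the primitive idempotents in the commutant of any sufficiently small open subgroup of $G_L$. So they are permuted by conjugation by $G_L$, and by taking adjoints.

Choose a valuation ring $\cO_E$ of $E$ dominating $R/\frp$. Among the matrix entries of all the $p_j$, in a basis of $V$, let $a$ be one of least valuation. Suppose that $a \notin \cO_E$. The reductions $\nu_j$ of the $a^{-1}p_j$ are then not all zero, and $\nu_i^*\nu_j = 0$ for all $i, j$. The sum of their images is a non-zero isotropic $G_L$-stable subspace, contradicting Lemma \ref{lem_lattice}.

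So the $p_j$ are integral. Their reductions are non-zero orthogonal idempotents, and are therefore distinct. Since $G_{L'}$ acts trivially on $\ad\Vbar$, it fixes each $p_j$. By Step 2, $t = 1$.

\medskip
It follows that $\mathbf{G}^\circ$ is reductive, and shares a maximal torus with $\GL_n$. Join $i$ to $j$ if the root $(i,j)$ of $\GL_n$ is a root of $\mathbf{G}^\circ$. By irreducibility, the resulting graph on $\{1, \dots, n\}$ is connected. So the Weyl group of $\mathbf{G}^\circ$ is $S_n$, every root occurs, and $\mathbf{G}^\circ = \GL_n$.
\end{proof}

\section{Automorphic forms on unitary groups}\label{sec_automorphic}

\subsection{Ordinary forms}\label{subsec_hida}

Fix $\iota : \barQl \cong \bbC$. By (A4), both $[L^+:\bbQ]$ and $|S(B)|$ are even. There is therefore a unitary group $G$ over $L^+$, attached to a central simple $L$-algebra $B$ of dimension $n^2$, which is compact at infinity, quasi-split at the finite places outside $S(B)$, and the unit group of a division algebra at the places of $S(B)$ \cite[\S 3.3]{CHT08}. Let $U = \prod_v U_v \subset G(\bbA_{L^+}^\infty)$ be maximal compact at $S(B)$, Iwahori at $\SIw$, the principal congruence subgroup at $v_a$, and hyperspecial elsewhere. The group $U_{v_a}$ is torsion-free.

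Let $Q$ be a Taylor--Wiles datum, let $v \in Q$, and let $b$ be the multiplicity of $\alpha_v$. Let $U_{0,v} \subset \GL_n(\cO_{L_\wv})$ be the standard parahoric subgroup of type $(b, n-b)$. Let $U_{1,v}$ be the kernel of the map $U_{0,v} \to \Delta_v$ given by the determinant of the first block. Using these groups at $Q$ gives levels $U_1(Q) \subset U_0(Q) \subset U$.

Let $U'$ be one of these three levels, and let $* \in \{1, \chi\}$. Take the ordinary automorphic forms on $G$ with coefficients in $K/\cO$, of tame level $U'$, character $*$ at $\SIw$, and infinite level at $l$. Their Pontryagin dual is an $\cO\llbracket H \rrbracket$-module. We localise it at the system of unramified Hecke eigenvalues given by $\rhobar$, tensor with $\Lambda$, and call the result $M_*(U')$. We need the following facts; see \cite[\S 2]{Ger19}, \cite[\S 8]{Tho12} and \cite[\S 4]{Tho15}, and \cite[Proposition 3.3.2]{CHT08} for base change and descent.
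\begin{itemize}
\item[(H1)] $M_*(U)$ is finite free over $\Lambda$. The module $M_*(U_1(Q))$ is finite free over $\Lambda[\Delta_Q]$, with coinvariants $M_*(U_0(Q))$.
\item[(H2)] $M_1(U')/(\lambda) = M_\chi(U')/(\lambda)$, compatibly with the Hecke operators outside $S$.
\item[(H3)] If $\kappa$ is arithmetic, the dual of $M_*(U') \otimes_{\Lambda,\kappa} \barQl$ is a space of classical forms. As a module for the Hecke operators outside $S$ it is $\bigoplus_\sigma (\sigma^{S,\infty})^{(U')^S}$, for a family of automorphic representations $\sigma$ of $G$ that does not depend on $U'$.
\item[(H4)] Each $\sigma$ contributing to (H3) has as base change an $\iota$-ordinary RACSDC representation $\Pi$, which is an unramified twist of Steinberg above $S(B)$. The representation $r_\iota(\Pi)$ lifts $\rhobar$ and is unramified outside $S \cup Q$. The pair $(r_\iota(\Pi), \kappa)$ satisfies the local conditions defining $\Rloc_*$.
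\item[(H5)] Suppose that some $\iota$-ordinary RACSDC representation with residual representation $\rhobar$ is an unramified twist of Steinberg above $S(B)$, has Iwahori-fixed vectors above $\SIw$, and is unramified at all other finite places prime to $l$. Then $M_1(U) \neq 0$, for a suitable choice of the hyperspecial subgroups.
\end{itemize}
In (H4), the base change is a priori only discrete. If it were not cuspidal, its Galois representation would have the form $s \oplus s\epsilon^{-1} \oplus \cdots$, whereas $\rhobar|_{G_{L(\zeta_l)}}$ is multiplicity-free. Statement (H5) holds for every choice of $\Lambda$, because the module is free over $\cO\llbracket H \rrbracket$ before we tensor with $\Lambda$.

\subsection{Auxiliary levels}

For $v \in Q$, fix a uniformizer $\varpi$ of $L_\wv$ and a corresponding Frobenius lift. The operators
\[ V_{v,j} = [U_{1,v} \diag(\varpi 1_j, 1_{n-j}) U_{1,v}] \qquad (1 \leq j \leq b) \]
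commute with each other and with $\Delta_v$. A superscript $\alpha$ will denote the direct summand on which, for every $j$, the eigenvalues of $V_{v,j}$ reduce to $\binom{b}{j}\alpha_v^j$. The next lemma is a version in characteristic $0$ of the results of \cite[\S 5]{Tho12}.

\begin{lemma}\label{lem_parahoric}
Let $\pi$ be an irreducible admissible $\barQl$-representation of $\GL_n(L_\wv)$. Suppose that the Frobenius eigenvalues of $\rec^T(\pi)$ are integral and reduce to those of $\rhobar(\Frob_\wv)$. Then $(\pi^{U_{1,v}})^\alpha \neq 0$ if and only if $\rec^T(\pi)$ has zero monodromy and has the form $s' \oplus s''$, where $s'$ carries the $b$ eigenvalues reducing to $\alpha_v$, inertia acts on $s'$ through a character $\theta$ of $\Delta_v$, and $s''$ is unramified. In that case $(\pi^{U_{1,v}})^\alpha$ is a line on which $\Delta_v$ acts by $\theta$.
\end{lemma}

\begin{proof}
Consider the Jacquet module of $\pi$ for the Levi subgroup $\GL_b \times \GL_{n-b}$, and let $U_M$ be the intersection of $U_{1,v}$ with this subgroup. The part of $\pi^{U_{1,v}}$ on which $V_{v,b}$ is invertible maps isomorphically to the $U_M$-invariants of the Jacquet module, compatibly with the operators $V_{v,j}$ up to the modulus character (\cite[\S 4.1]{Cas}, \cite[\S\S 6--7]{BK98}).

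A composition factor $\pi' \otimes \pi''$ of the normalised Jacquet module has $U_M$-invariants exactly when $\pi''$ is unramified and $\pi'$ is the twist of an unramified representation by a character $\theta$ of $\Delta_v$. The invariants then form a line. On this line $\Delta_v$ acts by $\theta$, and $V_{v,j}$ acts by $q_v^{-j(j-1)/2}$ times the $j$th elementary symmetric function of the $b$ Frobenius eigenvalues of $\rec^T(\pi)$ belonging to $\pi'$. As $q_v \equiv 1 \bmod l$, the line contributes to $(\pi^{U_{1,v}})^\alpha$ exactly when all these eigenvalues reduce to $\alpha_v$.

Under either condition of the lemma, the cuspidal support of $\pi$ thus consists of characters. Divide them into two sets, according to whether the Frobenius eigenvalue reduces to $\alpha_v$. No character in one set differs from a character in the other by a power of $|\cdot|$, again because $q_v \equiv 1 \bmod l$. So $\pi$ is an irreducible induction $\pi_1 \times \pi_2$ of representations with these two supports \cite{Zel80}, and $\rec(\pi) = \rec(\pi_1) \oplus \rec(\pi_2)$. By the geometric lemma, $\pi_1 \otimes \pi_2$ is the only composition factor of the Jacquet module whose first factor has the support of $\pi_1$, and it occurs once. The lemma follows.
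\end{proof}

Let $M_{Q,*} = M_*(U_1(Q))^\alpha$, the summand being taken at every $v \in Q$. Thus $M_{\emptyset,*} = M_*(U)$. Put $P = P_\emptyset$. Taking $\Gamma$-invariants is exact, so $P$ is the quotient of $P_Q$ by the augmentation ideal of $\Delta_Q$.

\begin{proposition}\label{prop_modules}
\begin{enumerate}
\item The $\Lambda[\Delta_Q]$-algebra $P_Q$ acts on $M_{Q,*}$ through its image in $R_{Q,*}$. If $w$ is a place of $L$ split over $L^+$ and prime to $S \cup Q$, the trace of $\Frob_w$ acts as the standard Hecke operator $T_w$. We have $M_{Q,1}/(\lambda) = M_{Q,\chi}/(\lambda)$ as $P_Q$-modules.
\item $M_{Q,*}$ is free over $\Lambda[\Delta_Q]$, of rank independent of $Q$ and $*$. Its $\Delta_Q$-coinvariants are killed by $\Ann_P M_{\emptyset,*}$.
\end{enumerate}
\end{proposition}

\begin{proof}
By (H1), $M_{Q,*}$ is a summand of a free module over the local ring $\Lambda[\Delta_Q]$, so is free. It therefore embeds in the product of its arithmetic specialisations. Let $\bbT \subset \End(M_{Q,*})$ be the $\Lambda[\Delta_Q]$-algebra generated by the $T_w$. By (H3), $\bbT$ acts semisimply on each specialisation, so it embeds as a compact subring of $\prod_x \barQl$, where $x$ runs over the classical eigensystems.

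By (H4) and Lemmas \ref{lem_lattice} and \ref{lem_parahoric}, each $x$ gives a $\Lambda[\Delta_Q]$-algebra map $R_{Q,*} \to \barQl$ sending $\tr\Frob_w$ to $x(T_w)$. By Lemma \ref{lem_traces} and the Chebotarev density theorem, the product of these maps sends $P_Q$ into $\bbT$. This defines the action. It is determined by the $T_w$, so (H2) gives the last assertion of (1).

Lemma \ref{lem_parahoric}, with $\theta = 1$, shows that a representation $\sigma$ in (H3) contributes to the coinvariants of $M_{Q,*}$ exactly when it is unramified at $Q$, and that it then contributes a line at each $v \in Q$. So the coinvariants and $M_{\emptyset,*}$ are free $\Lambda$-modules whose arithmetic specialisations are isomorphic as $P$-modules. They have the same rank and the same annihilator. Together with (H2), this gives (2).
\end{proof}

\section{Patching}\label{sec_patching}

We keep the assumptions of \S\S\ref{sec_deformations}--\ref{sec_automorphic}. The aim of this section is the following result.

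\begin{theorem}\label{thm_patching}
Suppose that $M_1(U) \neq 0$. Let $x : R_{\emptyset,1} \to \cO$ be an $\cO$-algebra homomorphism whose restriction to $\Lambda$ is arithmetic. Then the corresponding representation of $G_L$ over $\barQl$ is irreducible, and is isomorphic to $r_\iota(\Pi)$ for an $\iota$-ordinary RACSDC representation $\Pi$ of $\GL_n(\bbA_L)$.
\end{theorem}

Let $S_\infty$ be a power series ring over $\Lambda$ in $q + n^2|S|$ variables, let $\fra$ be the ideal they generate, and put $D = \dim S_\infty$. By Proposition \ref{prop_local},
\begin{equation}\label{eqn_numerology}
D = 1 + n[L^+:\bbQ] + n^2|S| + q = \dim \Rloc_* + \delta.
\end{equation}

\begin{proposition}\label{prop_patching}
There is a ring $R_\infty = \Rloc\llbracket x_1, \dots, x_g \rrbracket/(f_1, \dots, f_r)$, with $g - r = \delta$, equipped with a $\Lambda$-linear action of $\Gamma$, a local $\Lambda$-algebra map $S_\infty \to P_\infty = R_\infty^\Gamma$, a $\Gamma$-equivariant isomorphism $R_\infty/(\fra) \cong R$ of $\Rloc$-algebras, and $P_\infty$-modules $M_{\infty,1}$ and $M_{\infty,\chi}$, such that:
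\begin{enumerate}
\item $M_{\infty,*}$ is finite free over $S_\infty$, of rank equal to the $\Lambda$-rank of $M_1(U)$, and $M_{\infty,1}/(\lambda) \cong M_{\infty,\chi}/(\lambda)$ as $P_\infty$-modules.
\item The ideal $I_*R_\infty$ is $\Gamma$-stable, and its invariants kill $M_{\infty,*}$.
\item $M_{\infty,1}/(\fra)$, a module over $P_\infty/(\fra) = P$, is killed by $\Ann_P M_1(U)$.
\item If $J$ is an $R$-module of finite length, then $|\Der_{\Rloc}(R_\infty, J)| = |J|^\delta \cdot |\Hom_R(Y, J^\vee)|$.
\end{enumerate}
\end{proposition}

\begin{proof}
By the Chebotarev density theorem, there are Taylor--Wiles data $Q_N = \{v_{1,N}, \dots, v_{q,N}\}$, with eigenvalues $\alpha_1, \dots, \alpha_q$, such that $\Frob_{\wv_{i,N}} \to \sigma_i$ in $G_{L,S}$ as $N \to \infty$. Since $\epsilon(\sigma_i) = 1$, the orders of the groups $\Delta_{v_{i,N}}$ tend to infinity. Write $R_N = R_{Q_N}^\square$ and $P_N = R_N^\Gamma$, and put $M_{N,*} = M_{Q_N,*} \otimes_{P_{Q_N}} P_N$. Map the variables of $S_\infty$ to the framing variables and to the elements $\gamma_i - 1$, where $\gamma_i$ generates $\Delta_{v_{i,N}}$. Then $R_N/(\fra) = R$.

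Present $R_N$ as in Lemma \ref{lem_presentation}(1). The last $q$ relations tend to $0$. As $\Rloc\llbracket x \rrbracket$ is compact, we may pass to a subsequence along which the first $r$ relations converge, say to $f_1, \dots, f_r$. This defines $R_\infty$, and for each $j$ we have $R_\infty/\frm^j = R_N/\frm^j$ once $N$ is large. This finite ring has only finitely many actions of $\Gamma$, maps from $S_\infty$ and maps to $R/\frm^j$. By a diagonal argument we may assume that those coming from $R_N$ are eventually constant, for each $j$. In the limit we get the required structures on $R_\infty$.

Choose bases of $M_{N,1}$ and $M_{N,\chi}$ over the image of $S_\infty$ that agree modulo $\lambda$. For fixed $j$ and large $N$, they identify $M_{N,*}/\frm_{S_\infty}^j$ with a fixed free $S_\infty/\frm_{S_\infty}^j$-module, of length $a$, say. This module is killed by $\frm_{P_N}^a$. The ideal $\frm_{R_N}$ is generated by $s$ eigenvectors for $\Gamma$, with $s$ independent of $N$, and their squares lie in $\frm_{P_N}$. Hence
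\[ P_N \cap \frm_{R_N}^{(s+1)a} \subset (\frm_{P_N}^a R_N)^\Gamma = \frm_{P_N}^a. \]
So for large $N$ the action of $P_N$ on our module factors through the fixed finite ring $(R_\infty/\frm^{(s+1)a})^\Gamma$. After another diagonal argument these actions are eventually constant, and in the limit they define $M_{\infty,*}$.

Statements (1)--(3) can be checked modulo powers of the maximal ideals. There they follow from Proposition \ref{prop_modules} and the exactness of $\Gamma$-invariants. For (4), fix $J$. If $N$ is large then $\Der_{\Rloc}(R_\infty, J) = \Der_{\Rloc}(R_N, J)$, and by continuity
\[ \tr\big(e_{v_{i,N}}\phi(\Frob_{\wv_{i,N}})\big) = \tr\big(e_{\sigma_i,\alpha_i}\phi(\sigma_i)\big) \]
for each of the finitely many $\phi \in \cH(J^\vee)$. Now apply Lemma \ref{lem_presentation}(2) and Proposition \ref{prop_Y}(1).
\end{proof}

Let $X_* = \Spec R_\infty/I_*R_\infty$, and let $Z \subset \Spec R_\infty$ be the closed set on which $(\partial f_i/\partial x_j)$ has rank less than $r$. We identify $\Spec R$ with $V(\fra) \subset \Spec R_\infty$.

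\begin{lemma}\label{lem_codim}
If $C$ is a closed subset of $X_1$ or $X_\chi$ that is finite over $S_\infty$, then $\dim(C \cap Z) \leq D - 2$.
\end{lemma}

\begin{proof}
We first show that $Z \cap \Spec R \subset \Supp Y \cup \{\frm_R\}$. A non-maximal prime outside $\Supp Y$ specialises to a prime $\frp$ outside $\Supp Y$ with $\dim R/\frp = 1$, so it suffices to show that such a $\frp$ is not in $Z$. The normalisation of $R/\frp$ is a complete discrete valuation ring $\cO'$, finite over $R/\frp$. Take $J = \cO'/\frm_{\cO'}^j$, which is isomorphic to $J^\vee$. Since $Y \otimes_R \cO'$ is finite, Proposition \ref{prop_patching}(4) shows that $|\Der_{\Rloc}(R_\infty, J)|/|J|^{g-r}$ is bounded as $j \to \infty$. But this group of derivations is the kernel of the Jacobian matrix $J^g \to J^r$. Its order is at least $|J|^{g-r'}$, where $r'$ is the rank of that matrix at $\frp$. So $r' = r$, as required.

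By Propositions \ref{prop_Y}(2) and \ref{prop_dense}, every $\frp \in C \cap Z \cap V(\fra)$ therefore satisfies $\dim\Lambda/(\frp \cap \Lambda) \leq \dim\Lambda - 2$. As $C \cap V(\fra)$ is finite over $\Lambda$, we get $\dim(C \cap Z \cap V(\fra)) \leq \dim\Lambda - 2$. The lemma follows, since $R_\infty$ is local and $\fra$ is generated by $D - \dim\Lambda$ elements.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_patching}]
Let $X_*^{\mathrm{aut}} \subset \Spec R_\infty$ be the preimage of $\Supp_{P_\infty} M_{\infty,*}$. The image of $P_\infty$ in $\End(M_{\infty,*})$ is a non-zero, finite, torsion-free $S_\infty$-algebra. The map $\Spec R_\infty \to \Spec P_\infty$ is finite, and its fibres are the $\Gamma$-orbits. So $X_*^{\mathrm{aut}}$ is non-empty, finite over $S_\infty$, and equidimensional of dimension $D$. The ideal $I_*R_\infty$ is generated by eigenvectors for $\Gamma$, whose squares kill $M_{\infty,*}$, so $X_*^{\mathrm{aut}} \subset X_*$.

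By Lemma \ref{lem_codim} and (\ref{eqn_numerology}), we can apply Proposition \ref{prop_irreducible} with $A$ the reduced quotient of $\Rloc_\chi$ and $C$ a component of $X_\chi^{\mathrm{aut}}$. It gives $X_\chi^{\mathrm{aut}} = X_\chi$. The two problems agree modulo $\lambda$, so
\begin{equation}\label{eqn_special}
X_1 \cap V(\lambda) = X_\chi \cap V(\lambda) = X_\chi^{\mathrm{aut}} \cap V(\lambda) = X_1^{\mathrm{aut}} \cap V(\lambda).
\end{equation}
In particular $X_1$ is finite over $S_\infty$, by Nakayama's lemma.

For a component $W$ of $\Spec \Rloc_1$, with its reduced structure, let $X_W \subset X_1$ be its preimage. Every component of $X_W$ has dimension at least $D$, by Krull's principal ideal theorem, and is finite over $S_\infty$. Lemma \ref{lem_codim} and Proposition \ref{prop_irreducible} apply again, and show that $X_W$ is irreducible of dimension $D$. Hence $X_1^{\mathrm{aut}}$ is a union of some of the $X_W$.

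Fix $W$, and let $\eta$ be a generic point of $X_W \cap V(\lambda)$. Its closure has dimension at least $D - 1$, so $\eta \notin Z$. Thus $X_W \to W$ is flat at $\eta$, and $\eta$ maps to a generic point of $W \cap V(\lambda)$. By Proposition \ref{prop_local}, this is a generic point of $\Spec \Rloc_1/(\lambda)$, and it lies on no component other than $W$. But $\eta \in X_1^{\mathrm{aut}}$ by (\ref{eqn_special}), so $X_W \subset X_1^{\mathrm{aut}}$. We conclude that $X_1^{\mathrm{aut}} = X_1$.

The homomorphism $x$ defines a point of $X_1 \cap V(\fra)$. Its image in $\Spec P$ therefore lies in the support of $M_{\infty,1}/(\fra)$, and so in the support of $M_1(U)$, by Proposition \ref{prop_patching}(3). Hence $x|_P$ is an eigensystem occurring in the specialisation of $M_1(U)$ at the arithmetic point $x|_\Lambda$. By (H3) and (H4), it is the trace of $r_\iota(\Pi)$ for an $\iota$-ordinary RACSDC representation $\Pi$. Since $\Pi$ is Steinberg up to twist above $S(B)$, the representation $r_\iota(\Pi)$ is irreducible, and the theorem follows.
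\end{proof}

\section{End of the proof}\label{sec_end}

\begin{proof}[Proof of Theorem \ref{thm_main}]
Write $\rhobar$ for $\rhobar^{\mathrm{ss}}$, and let $F'$ be the Galois closure over $F^+$ of $\overline{F}^{\ker\rhobar}(\zeta_l)$. Let $\Sigma$ be the set of places of $F^+$ that divide $l$ or lie below a place where $\rho$ or $\pi$ is ramified. It contains the place $v_0$ below $\wv_0$.

Soluble extensions with prescribed completions exist by \cite[Lemma 4.1.2]{CHT08}. We can thus choose a soluble totally real extension $L_0^+/F^+$, linearly disjoint from $F'$, such that $L_0 = L_0^+F$ has the following properties.
\begin{itemize}
\item $L_0/L_0^+$ is unramified at all finite places and split above $\Sigma$, and $\rhobar$ is trivial at every place of $L_0$ above $\Sigma$.
\item Every $l$-adic place of $L_0$ has degree greater than $n(n+1)/2 + 1$ over $\bbQ_l$.
\item At every other place $w$ above $\Sigma$, inertia acts unipotently in $\rho$ and in $r_\iota(\pi)$, and $q_w - 1$ is divisible by a power of $l$ greater than $n$.
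\end{itemize}
Fix a place $v_0' | v_0$ and an $l$-adic place $v_l$ of $L_0^+$. Choose a totally real quadratic extension $L^+/L_0^+$, linearly disjoint from $L_0^+F'$, in which $v_0'$ splits and $v_l$ is inert. Put $L = L^+F$. By linear disjointness, hypotheses (4) and (7) hold over $L$.

Let $S(B)$ consist of the two places of $L^+$ above $v_0'$, and let $\SIw$ consist of the remaining places above $\Sigma$ that are prime to $l$. Hypothesis (7) and the Chebotarev density theorem provide a further place $v_a$, split in $L$ and satisfying (A3). Conditions (A1) and (A2) hold by construction.

To check (A4), let $L_0'/L_0$ be the extension cut out by $\ad\rhobar$. Then $L' = L_0'L^+$, and
\[ \Gal(L'/L_0^+) = \Gal(L'/L^+) \times \langle \tau \rangle, \]
where $\tau$ generates $\Gal(L'/L_0')$. The involution $\tau$ exchanges the two places of $S(B)$. It fixes the places above $v_l$, because $v_l$ splits completely in $L_0'$ and is inert in $L^+$.

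The base change $\pi_L$ is cuspidal, having a twist of Steinberg as a local component, and it is $\iota$-ordinary by \cite[Lemma 5.7]{Ger19}. The representation $r_\iota(\pi_L)$ carries a symmetric pairing \cite[Theorem 2.1.1]{BGGT14}, and reducing a self-dual lattice gives a polarized representation $\Vbar$ as in \S\ref{sec_deformations}. By Lemma \ref{lem_lattice}, after enlarging $K$, the representation $\rho|_{G_L}$ comes from a deformation of $\Vbar$ over $\cO$. Its ordinary flags determine a homomorphism $\cO\llbracket H \rrbracket \to \cO$, and we choose $\Lambda$ so that this factors through $\Lambda$. We obtain a homomorphism $R_{\emptyset,1} \to \cO$ whose restriction to $\Lambda$ is arithmetic.

By (H5), applied to $\pi_L$, we have $M_1(U) \neq 0$. Theorem \ref{thm_patching} now shows that $\rho|_{G_L}$ is irreducible and comes from an $\iota$-ordinary RACSDC representation. Soluble descent \cite[Lemma 1.4]{BGHT11}, applied to $L/L_0$ and then to $L_0/F$, gives a RACSDC representation $\Pi$ of $\GL_n(\bbA_F)$ with $r_\iota(\Pi) \cong \rho$. It is $\iota$-ordinary, again by \cite[Lemma 5.7]{Ger19}.
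\end{proof}

\end{document}
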